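\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[No Fourier summation formula for the degree]
{A short proof that no Fourier summation formula computes the degree of $C^{0,1/3}$ circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a map $f\in C^{0,1/3}(\Sone;\Sone)$ of degree zero such that $|\hat f(n)|=|\hat f(-n)|$ for every $n\ge2$, but not for $n=1$. Cieszy\'nski's theorem on the nonexistence of Fourier summation formulas for the degree follows in a few lines, and so does the endpoint theorem of Frank and Ivanisvili. The construction uses one Taylor expansion, one integration by parts and Brouwer's fixed point theorem.
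\end{abstract}

\maketitle

\section{Introduction}

A map $g\in H^{1/2}(\Sone;\Sone)$ satisfies Brezis's formula $\deg g=\sum_n n|\hat g(n)|^2$; see \cite{BN}. For rougher maps the series may diverge, and one tries to recover the degree as a limit of functionals
\[
 T_b(g):=\sum_{n\in\Z}b_n|\hat g(n)|^2,\qquad b\in\ell^\infty(\Z;\C).
\]
Kahane \cite{Kah} and Brezis \cite{B06} showed that $b_n=\e^{-1}\sin n\e$, with $\e\to0$, works on $C^{0,\alpha}$ for $\alpha>1/3$ and on $W^{1/3,3}$. Kahane also showed that this particular method fails on $C^{0,1/3}$. For merely continuous maps, Korevaar \cite{Kor} showed that symmetric partial sums and Abel means fail, and Bourgain and Kozma \cite{BK} showed that the moduli $|\hat g(n)|$ do not determine the degree. Brezis \cite[Open Problem~5.6]{B23} asked whether some summation process works on $C^{0,\alpha}$ for $\alpha\le1/3$, or on $W^{1/p,p}$ for $p>3$. The answer is no.

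\begin{theorem}\label{thm:main}
Let $0<\alpha\le1/3$. For every sequence $(b^{(j)})_{j\in\mathbb N}$ in $\ell^\infty(\Z;\C)$,
\[
 \sup_{g\in C^{0,\alpha}(\Sone;\Sone)}\ \limsup_{j\to\infty}\,
 \bigl|T_{b^{(j)}}(g)-\deg g\bigr|=\infty .
\]
\end{theorem}

\subsection*{Previous proofs}
For $\alpha<1/3$ this is the main theorem of Cieszy\'nski \cite[Theorem~1.1]{Cie}. Frank and Ivanisvili \cite[Theorem~1.1]{FI} proved that every summation process fails to converge to the degree for some map in $C^{0,1/3}$.

Both proofs use Baire's theorem to find a ball on which the errors are uniformly bounded, average over rotations to deal with the unknown centre of the ball, and then need suitable small perturbations. In \cite{Cie} these are quotients of Blaschke factors adapted to each $b^{(j)}$. In \cite{FI} an atomic decomposition and a synthesis theorem for autocorrelations produce an infinite family of degree-zero maps $g$, over which a signed average of $|\hat g(n)|^2-|\hat g(-n)|^2$ vanishes for $n\ge2$ but not for $n=1$.

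\subsection*{What is new}
We show that a \emph{single} map has this last property.

\begin{theorem}\label{thm:map}
For every sufficiently small $\kappa>0$ there is $f\in C^{0,1/3}(\Sone;\Sone)$ with $\deg f=0$ such that
\[
 |\hat f(1)|^2-|\hat f(-1)|^2=\kappa,
 \qquad
 |\hat f(n)|=|\hat f(-n)|\quad\text{for all }n\ge2 .
\]
\end{theorem}

Theorem~\ref{thm:main} then reduces to a linear relation among four maps that do not depend on the $b^{(j)}$. No category argument, rotation averaging or analysis of the multipliers is needed. The same proof gives unbounded errors at the endpoint $\alpha=1/3$. It also gives counterexamples of degree zero, whose existence was left open in \cite[Remark~1.2(d)]{FI}.

The idea is to make the \emph{imaginary part} of $f$, rather than its phase, a lacunary series. Then $|\hat f(n)|=|\hat f(-n)|$ holds automatically unless $n$ is a power of two. This leaves one equation for each coefficient of the series, and we solve these equations by a fixed point argument.

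Our series is a variant of the function $\sum2^{-k/3}\sin2^kx$ used by Kahane \cite{Kah} and again in \cite{FI}. Step~2 below is analogous to the energy flux estimate in Onsager's problem \cite{CET}. To leading order, the equations solved in Step~3 are the constant-flux equations of the dyadic model of turbulence \cite{CFP}. No result from these papers is used.

\section{Theorem~\ref{thm:map} implies Theorem~\ref{thm:main}}

Fix $\kappa$ and $f$ as in Theorem~\ref{thm:map}. For an integer $K\ge1$ let $f_K(z):=f(z^K)$. The four maps $f_K,\ \overline{f_K},\ z^K,\ z^{-K}$ lie in $C^{0,1/3}\subset C^{0,\alpha}$ and have degrees $0,0,K,-K$. Conjugation exchanges the Fourier moduli at $n$ and $-n$. Hence, for every $b\in\ell^\infty(\Z;\C)$,
\begin{equation}\label{eq:relation}
 T_b(f_K)-T_b(\overline{f_K})=\kappa\,(b_K-b_{-K})
 =\kappa\,T_b(z^K)-\kappa\,T_b(z^{-K}).
\end{equation}
In terms of the errors $E_j(g):=T_{b^{(j)}}(g)-\deg g$, this reads
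\[
 E_j(f_K)-E_j(\overline{f_K})-\kappa E_j(z^K)+\kappa E_j(z^{-K})=2\kappa K
 \qquad\text{for all }j.
\]
So one of the four maps satisfies $\limsup_j|E_j(g)|\ge\kappa K/(1+\kappa)$. Let $K\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:map}}

We write $z=e^{ix}$ and $\av u:=\frac1{2\pi}\int_0^{2\pi}u\,dx$. The \emph{frequencies} of $u$ are the integers $n$ with $\hat u(n)\ne0$. The norm $\|u\|:=\sum_n|\hat u(n)|$ satisfies $\sup|u|\le\|u\|$ and $\|uv\|\le\|u\|\,\|v\|$. All constants in $O(\cdot)$ are absolute.

\subsection*{Step 1: a family of maps}
Write $\kappa=2^{-4/3}\delta^3$, where $0<\delta\le1/20$, and let $\gamma(y):=\sqrt{1-y^2}$. For $t=(t_0,t_1,\dots)$ in the cube $X:=[\frac12,2]^{\{0,1,2,\dots\}}$, put
\[
 a_l:=\delta\,2^{-l/3}t_l,\qquad
 s(x):=\sum_{l\ge0}a_l\sin2^lx,\qquad
 c:=\gamma(s),\qquad f:=c-is .
\]
Since $\|s\|\le10\delta\le\frac12$, the map $f$ is continuous, $|f|=1$ and $\operatorname{Re}f>0$. Thus $\deg f=0$.

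Given $k\ge0$, set $N:=2^k$ and split $s=p+q$, where $p$ is the sum of the terms with $l\le k$. Summing geometric series gives
\begin{equation}\label{eq:sizes}
 \|p'\|=O(\delta N^{2/3}),\qquad \|q\|=O(\delta N^{-1/3}).
\end{equation}
For $0<h\le1$, choose $k$ with $\frac12<Nh\le1$. Then
\[
 |s(x+h)-s(x)|\le h\|p'\|+2\|q\|=O(\delta h^{1/3}).
\]
As $\gamma$ is Lipschitz on $[-\frac12,\frac12]$, we conclude that $f\in C^{0,1/3}$.

Let $d_n:=|\hat f(n)|^2-|\hat f(-n)|^2$ for $n\ge1$. The function $c$ is real and even, so $\hat c(\pm n)=\av{c\cos nx}$ is real. If $n\notin\{1,2,4,\dots\}$, then $\hat f(\pm n)=\hat c(n)$, and so $d_n=0$. Also $\hat f(\pm2^l)=\hat c(2^l)\mp a_l/2$, and so $d_{2^l}=-2a_l\av{c\cos2^lx}$. Hence
\begin{equation}\label{eq:S}
 S_k(t):=\sum_{l=0}^k2^ld_{2^l}=-2\av{c\,p'} .
\end{equation}
It suffices to find $t\in X$ with $S_k(t)=\kappa$ for all $k\ge0$, since then $d_1=\kappa$ and $d_{2^k}=0$ for $k\ge1$.

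\subsection*{Step 2: the size of $S_k$}
We claim that, uniformly in $k\ge0$ and $t\in X$,
\begin{equation}\label{eq:flux}
 S_k(t)=\kappa\,t_k^2\,t_{k+1}+O(\delta^5).
\end{equation}
Both $p$ and $s$ take values in $[-10\delta,10\delta]$, where $\gamma''=-1+O(\delta^2)$. By Taylor's formula,
\[
 c\,p'=\gamma(p)\,p'+\gamma'(p)\,p'q-\tfrac12\,q^2p'+O(\delta^2q^2|p'|).
\]
The first term has mean zero, being the derivative of a periodic function. The third also has mean zero, because the frequencies of $q^2$ are multiples of $2N$, while those of $p'$ satisfy $0<|n|\le N$. The fourth is $O(\delta^5)$ by \eqref{eq:sizes}.

For the second term, note that all frequencies of $p'q$ satisfy $|n|\ge2N-N=N$. Hence $p'q$ has a periodic primitive $G$ of mean zero, and
\[
 \|p'\|\,\|G\|\le N^{-1}\|p'\|^2\|q\|=O(\delta^3).
\]
Integration by parts now gives
\[
 \av{\gamma'(p)\,p'q}=-\av{\gamma''(p)\,p'G}=\av{p'G}+O(\delta^5).
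\]
The only frequencies common to $p'$ and $G$ are $\pm N$. In $p'q$ they arise only from the product
\[
 Na_k\cos Nx\cdot a_{k+1}\sin2Nx=\tfrac12Na_ka_{k+1}(\sin Nx+\sin3Nx).
\]
So the corresponding term of $G$ is $-\frac12a_ka_{k+1}\cos Nx$, and
\[
 \av{p'G}=-\tfrac14Na_k^2a_{k+1}=-\tfrac12\kappa\,t_k^2\,t_{k+1}.
\]
Together with \eqref{eq:S}, this proves \eqref{eq:flux}.

\subsection*{Step 3: the choice of $t$}
Since $\kappa t_k^2t_{k+1}\ge2^{-4/3}\delta^3/8$, estimate \eqref{eq:flux} shows that, for all sufficiently small $\delta$,
\[
 r_k(t):=\frac{S_k(t)}{\kappa\,t_k^2\,t_{k+1}}\in[\tfrac12,2]
 \qquad\text{for all }k\ge0,\ t\in X .
\]
Therefore the formula
\[
 \Psi(t)_k:=t_k\sqrt{\frac{\kappa}{S_k(t)}}
 =\frac1{\sqrt{r_k(t)\,t_{k+1}}}\in[\tfrac12,2]
\]
defines a map $\Psi:X\to X$.

In the product topology $X$ is compact and metrizable. The series for $s$ converges uniformly in $(t,x)$, so each $\hat f(n)$ depends continuously on $t$. Hence $\Psi$ is continuous. Apply Brouwer's theorem in the coordinates $t_0,\dots,t_m$, with all the others set equal to $1$. This gives $t^{(m)}\in X$ with $\Psi(t^{(m)})_k=t^{(m)}_k$ for $k\le m$. Any subsequential limit $t$ of $(t^{(m)})$ satisfies $\Psi(t)=t$, that is, $S_k(t)=\kappa$ for all $k$. \qed

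\section{Consequences for summation processes}

A \emph{summation process} in the sense of \cite{B23} is a family $(\sigma_{n,\e})_{n\in\Z,\,0<\e<1}$ such that $\sup_n|n\sigma_{n,\e}|<\infty$ for each $\e$, and $\sigma_{n,\e}\to1$ as $\e\to0^+$ for each $n$. Put
\[
 Q_\e(g):=\sum_{n\in\Z}n\sigma_{n,\e}|\hat g(n)|^2 .
\]
Call the process \emph{even} if $\sigma_{-n,\e}=\sigma_{n,\e}$. Symmetric partial sums and the Ces\`aro, Abel and Riemann means are even.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be as in Theorem~\ref{thm:map}. Every summation process fails to recover the degree of at least one of the two degree-zero maps $f$ and $\bar f$.
\item[(b)] For every $\lambda\in\mathbb R$ there is $g\in C^{0,1/3}(\Sone;\Sone)$ of degree zero such that $Q_\e(g)\to\lambda$ for every even summation process.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:relation} with $K=1$, we have $Q_\e(f)-Q_\e(\bar f)=\kappa(\sigma_{1,\e}+\sigma_{-1,\e})\to2\kappa\ne0$.

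(b) If $\lambda>0$, take $K$ so large that Theorem~\ref{thm:map} applies with $\kappa=\lambda/K$, and let $g=f_K$. Then $Q_\e(g)=\lambda\sigma_{K,\e}\to\lambda$. The conjugate map gives the limit $-\lambda$, and $g=1$ gives the limit $0$.
\end{proof}

Since $C^{0,1/3}\subset W^{1/p,p}$ for $p>3$, part (a) answers both parts of Brezis's Open Problem~5.6 and contains \cite[Theorem~1.1]{FI}. Two maps are needed in (a), because each single map admits a process that recovers its degree \cite[Proposition~4.1]{Cie}. Part (b) extends Kahane's counterexample from one process to all even processes at once. We do not address whether the Fourier moduli determine the degree in these spaces \cite[Open Problem~5.5]{B23}.

\end{document}
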